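# THE CHILD–LANGMUIR LAW FOR TIME-DEPENDENT SOLUTIONS OF THE VLASOV–POISSON SYSTEM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Vlasov–Poisson system in a planar diode whose cathode emits slow electrons. The Child–Langmuir law predicts the current in this regime, but its mathematical justification has been confined to steady solutions, although the boundary layer at the cathode may oscillate. We prove the law for time-dependent solutions, with no assumption on the layer. For general data, we derive the boundary condition satisfied in the limit of vanishing emission speed. At constant voltage, we show that every solution approaches the steady Child–Langmuir flow, uniformly in the initial data. When the emission exceeds the Child–Langmuir current, the error in the field is $O(\varepsilon+e^{-\lambda t})$ in $L^1$, where $\varepsilon$ is the emitted momentum flux. The charge transmitted per unit time obeys the same estimate, in which the order $\varepsilon$ is optimal. The proofs rely on entropy inequalities in the charge coordinate, a contraction property of backward velocities, and a Liouville theorem for the limiting problem.

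## 1. Introduction

The electrons in a planar vacuum diode are described by the Vlasov–Poisson system
$$\partial_tf+v\,\partial_xf+E\,\partial_vf=0,\qquad \partial_xE=\rho:=\int f\,dv,\qquad 0<x<1,\ v\in\mathbb R,\tag{1.1}$$
together with

(1) an initial condition
$$f(0,x,v)=f_I(x,v),\tag{1.2}$$

(2) an applied voltage
$$\int_0^1E(t,x)\,dx=V(t),\tag{1.3}$$

(3) and emission at the cathode $x=0$, with none at the anode $x=1$:
$$f(t,0,v)=f_B(t,v)\quad(v>0),\qquad f(t,1,v)=0\quad(v<0).\tag{1.4}$$

Charge is counted positively, $E$ is the force on an electron, and both electrodes absorb the particles that reach them. The current in the external circuit is
$$I(t)=V'(t)+\iint vf\,dx\,dv.$$
We are interested in the regime where the emitted current $J$ is of order one and the emission speeds are small:
$$J(t):=\int_0^\infty vf_B\,dv\le J_+,\qquad \int_0^\infty v^2f_B\,dv\le\varepsilon\le1.\tag{1.5}$$

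For $V=1$ and constant $J$, the law of Child [9] and Langmuir [17] states that, as $\varepsilon\to0$, the diode carries the current
$$I=\min(J,J_{CL}),\qquad J_{CL}=\frac{4\sqrt2}{9}.\tag{1.6}$$
If $J>J_{CL}$, the surplus is sent back by a thin layer in which $E<0$, called the virtual cathode. Degond and Raviart [12] justified this picture for the stationary system. However, a virtual cathode can oscillate even when the data are constant (Birdsall and Bridges [3]), so an expansion around a steady layer is not available in general. Our purpose is to derive (1.6) from the evolution problem.

Throughout, $V$ is bounded and Lipschitz, and $0\le f_I,f_B\le A(1+|v|)^{-4}$ for some $A$. The constant $A$ enters none of our estimates. A *solution* is a mild solution: $E$ is bounded and Lipschitz in $x$, locally uniformly in $t$, and $f$ is constant along the characteristics $\gamma''=E(t,\gamma)$. See Bostan [5] for the existence theory.

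In Section 2 we let $\varepsilon\to0$ for general initial data and a voltage of either sign. In the limit, electrons leave the cathode at rest, at a rate $j_0(t)$ such that
$$0\le j_0\le J,\qquad j_0=J\ \text{ where }E(t,0)>0,\qquad j_0=0\ \text{ where }E(t,0)<0.\tag{1.7}$$

Section 3 contains the two main tools. The first is a family of entropy inequalities that hold up to the boundary, whatever happens inside the layer. The second shows that motion toward the cathode dies out when the voltage does not decrease.

In Section 4 we identify the limit, which is unique for an initially empty diode. We then prove (1.6) for all solutions as $\varepsilon\to0$ and $t\to\infty$, with no relation between the two parameters (Theorem 4.5).

Section 5 gives the error estimate $O(\varepsilon+e^{-\lambda t})$ when $J$ stays above $J_{CL}$ (Theorem 5.1). The emission may fluctuate arbitrarily in time. Examples, including one which shows that the order $\varepsilon$ is attained, are given in Section 6.

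We close with a review of earlier work. The stationary problem was studied by Greengard and Raviart [13], and its Child–Langmuir limit in [12], which is the closest predecessor of this paper. That analysis was extended to cylindrical and spherical diodes [11] and to magnetic insulation [2], again for steady flows. For the evolution problem, existence is known for weak solutions [1], mild solutions [5] and time-periodic solutions [4]. Caflisch and Rosin [8] solved the unsteady single-stream equations along particle paths, up to the first crossing of trajectories. Upper bounds on time-averaged currents were studied in [14], and recent simulations with warm emission can be found in [20]. To our knowledge, neither the time-dependent limit nor the attraction of general solutions had been proved.

Several techniques below come from elsewhere. Controlling a boundary layer by entropy inequalities, without assuming that it has a profile, is a method from conservation laws; see Joseph and LeFloch [16]. Our inequalities are also related to Brenier's modulated energy [6]. The charge coordinate is standard in one dimension [7], and the interpretation of a crossing as an exchange of velocities is familiar from Dawson's sheet model [10]. Lemma 2.1 is a virial estimate of interaction Morawetz type, and Section 5 ends with Doeblin's argument. Hauray's weak–strong stability estimate [15] requires a bounded density, and so does not apply to the Child–Langmuir flow, whose density is $\frac49x^{-2/3}$.

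## 2. The Emission Condition for General Data

We write $z_\pm=\max(\pm z,0)$ and $j=\int vf\,dv$. Unless stated otherwise, constants depend only on $J_+$ and on bounds for $V$ and $V'$. A *particle* is a characteristic, followed until it leaves the gap. Sets of particles are measured by their charge, and sets of zero charge are ignored. We denote by $W(t)$ the least $w\ge0$ such that all particles satisfy $v\ge-w$ at all times $r\ge t$.

**2.1. Preliminaries.** Extend $E(t,\cdot)$ continuously by constants outside $[0,1]$. Since $E$ is nondecreasing in $x$,
$$(\gamma_1-\gamma_2)_+\ \text{ is convex in time for any two characteristics }\gamma_1,\gamma_2.\tag{2.1}$$
By (1.3),
$$E(t,x)=V(t)+\int_0^xz\rho\,dz-\int_x^1(1-z)\rho\,dz.\tag{2.2}$$
Define, up to a common additive constant,
$$M(t,x)=\int_x^1\rho\,dz+\int_0^tj(r,1)\,dr,\qquad N(t)=M(t,0),\qquad Q(t)=V(t)+\int_0^1M\,dx.$$
Then $\partial_tM=j$, the function $M(t,1)$ is nondecreasing, and
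$$E=Q-M,\qquad E(t,0)=Q-N,\qquad Q'=I.\tag{2.3}$$
We call $M(t,\gamma(t))$ the *rank* of the particle $\gamma$. It changes when trajectories cross.

**Lemma 2.1.** *1) Suppose that a set of particles stays in the gap during a time interval of length $\sigma$, and lies in a space interval of length $\ell$ at each of the two end times. Then its charge is at most $12\ell/\sigma^2$.*

*2) There is $C_0\ge2$ that bounds the total charge and $|E|$ for $t\ge1$. For $t\ge2$ one has $W(t)\le1+C_0$, and every set $S$ of particles of charge $\mu$ satisfies*
$$\iint_S|v|f\,dx\,dv\le(1+C_0)\mu+\varepsilon.\tag{2.4}$$
*In particular $|I|\le C$ for $t\ge2$.*

*3) Let $s\ge2$ and $w=W(s-2)\le1$. Then*
$$\int_0^\ell\rho(s,x)\,dx\le C(\ell^{1/3}+w^{1/2}),\qquad 0\le\ell\le1.\tag{2.5}$$
*For $s\le t\le s+1$ and $R=C\big((w(t-s))^{1/3}+w^{1/2}\big)$, one has*
$$-R\le N(t)-N(s)\le\int_s^tJ\,dr,\tag{2.6}$$
$$N(t)-N(s)\ge\int_s^tJ\,dr-R\qquad\text{if }E(\cdot,0)\ge0\text{ on }[s,t].\tag{2.7}$$

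**Proof of Lemma 2.1.** 1) Let $\mu$ be the charge of the set, and let $D(r)$ be the integral of $|\gamma_1(r)-\gamma_2(r)|$ over all pairs in it. The difference of the forces on two particles is at least the charge of the set lying between them. Hence $D''\ge\mu^3/3$. At the end times $D\le\mu^2\ell/2$. At the midpoint we therefore have $0\le D\le\mu^2\ell/2-\mu^3\sigma^2/24$.

2) By 1), the total charge at time $t\ge1$ is at most $J_++12$, and (2.2) bounds $E$. Let $t\ge2$. A particle present during $[t-1,t]$ has $|v|\le1$ at some time of this interval, so $|v(t)|\le1+C_0$. A particle emitted during this interval with speed $v_0$ has $-C_0\le v(t)\le v_0+C_0$. Now use (1.5).

3) Put $\sigma=\ell^{1/3}+w^{1/2}\le2$. A particle in $(0,\ell)$ at time $s$ was either emitted after $s-\sigma$, or was in $(0,\ell+w\sigma)$ at that time. The charge in $(0,\ell)$ is thus at most
$$J_+\sigma+12(\ell+w\sigma)/\sigma^2\le(J_++24)\sigma.$$

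The difference $N(t)-N(s)$ is the emitted charge minus the charge absorbed by the cathode. Particles that are present at time $s$ and return before time $t$ start in $(0,w(t-s)]$, so their charge is at most $R$. This gives (2.6). If $E(\cdot,0)\ge0$ on $[s,t]$, no particle emitted after $s$ returns before $t$, which gives (2.7). ∎

**2.2. Passage to the Limit.** Emission at rest is best expressed in terms of trajectories. The limit is therefore described by a measure on curves.

**Theorem 2.2.** *Fix $T>0$ and a voltage $V$. Let $(f^n,E^n)$ be solutions with $\varepsilon_n\to0$ and $J^n\rightharpoonup J$ weakly-$\star$. Assume that $f^n_I$ converges narrowly to a finite measure $f_I$ on $[0,1]\times\mathbb R$, and that $\iint|v|f^n_I$ is bounded.*

*There are a subsequence and a finite measure $\Pi$ on $C^1$ curves $\gamma:[s,s']\to[0,1]$, $0\le s<s'\le T$, with the following properties. Let $f(t)$ be the distribution of $(\gamma(t),\gamma'(t))$ on $\{s<t<s'\}$, let $\rho(t)$ be its spatial marginal, and define $E$ by (2.2).*

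*1) For almost every $t$, $\rho(t)$ has no atom, $f^n(t)\to f(t)$ narrowly, and $E^n(t,\cdot)\to E(t,\cdot)$ uniformly on $[0,1]$.*

*2) Almost every curve solves $\gamma''=E(t,\gamma)$ and ends on an electrode or at time $T$. The curves with $s=0$ and $0<\gamma(0)<1$ have initial distribution $f_I|_{0<x<1}$. The curves with $s>0$ satisfy $\gamma(s)=\gamma'(s)=0$.*

*3) The starting times $s>0$ have a density $j_0$, and (1.7) holds almost everywhere.*

The convergence in 1) holds up to $x=0$. Thus the layer carries no charge in the limit, and its only trace is the condition (1.7).

**Proof of Theorem 2.2.** In this proof, constants may also depend on $T$ and on the bounds for the initial data. The total charge, $E^n$ and $I^n$ are bounded on $[0,T]$.

**Step 1: Compactness.** Extend each particle affinely outside its lifetime $[s,s']$. The solution $f^n$ then defines a measure $\Pi^n$ on triples $(s,s',\gamma)\in[0,T]^2\times C^1([0,T])$. The accelerations are bounded, and the starting velocities have bounded first moments. Hence a subsequence converges narrowly to a measure $\overline\Pi$.

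By (1.5), the distribution of $(s,\gamma(s),\gamma'(s))$ under $\overline\Pi$ is $\delta_0\otimes f_I+J\,ds\otimes\delta_{(0,0)}$. The condition that $s'=T$ or $\gamma(s')\in\{0,1\}$ is closed, so it passes to the limit. Let $\Pi$ be the restriction of $\overline\Pi$ to $\{s<s'\}$. Then $0\le j_0\le J$, and $f^n(t)\to f(t)$ for all but countably many $t$.

**Step 2: Absence of Atoms.** Suppose that $\rho(t)$ has an atom for a set of times of positive measure. By Fubini's theorem, a set of pairs of curves of positive measure then agree on a set of times of positive measure. By (2.1), the distance between two limit curves is convex during their common lifetime, so these pairs agree on an interval.

It follows that there are rational times $r<r'$ and a curve $\gamma_0$ such that the curves with $s<r$, $r'<s'$ and $\gamma=\gamma_0$ on $[r,r']$ have measure $\mu>0$. These curves belong to the open set
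$$\{s<r,\ r'<s',\ |\gamma-\gamma_0|<\ell\text{ at the times }r\text{ and }r'\}.$$
By Lemma 2.1, its $\Pi^n$-measure is at most $24\ell/(r'-r)^2$. Letting $n\to\infty$ and then $\ell\to0$ gives $\mu=0$, a contradiction.

Statement 1) now follows from (2.2). Statement 2) follows by dominated convergence in the integral form of $\gamma''=E^n(t,\gamma)$.

**Step 3: The Boundary Condition.** Let $t\in(0,T)$ satisfy 1), and be a Lebesgue point of $j_0$, of $J$, and of $E(\cdot,x)$ for every rational $x$.

Suppose that $E(t,0)>0$. Since $(Q^n-N^n)'\ge-C$, there is $\delta>0$ such that $E^n>0$ on $[t,t+\delta]\times[0,1]$ for large $n$. Every particle emitted in $(t,t+\delta)$ then satisfies $s'\ge t+\delta$ or $\gamma(s')=1$. This closed condition implies $s'>s$ in the limit. Hence $j_0=J$ almost everywhere on $(t,t+\delta)$, and $j_0(t)=J(t)$.

Suppose that $E(t,0)<0$, and choose a rational $x>0$ with $E(t,x)<0$. A solution of $\gamma''=E$ starting from $(0,0)$ at time $t$ satisfies, for small $\sigma>0$,
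$$\gamma(t+\sigma)\le\int_t^{t+\sigma}(t+\sigma-r)E(r,x)\,dr<0.$$
It cannot stay in $[0,1]$. Hence $j_0=0$ at almost all such times. ∎

## 3. Entropy Inequalities and Backward Motion

**3.1. Entropy Inequalities.** When two particles cross, they exchange their ranks, and the rank in front receives the larger velocity. The next lemma expresses this fact.

Let $h$ be either $f$, or the density of a set of particles that stay in the gap during the time interval considered. Let $\rho_h$ and $j_h=\rho_hu_h$ be its moments, and let $M_h$ satisfy $\partial_xM_h=-\rho_h$ and $\partial_tM_h=j_h$.

**Lemma 3.1.** *Let $U(t,m)$ be locally Lipschitz and nonincreasing in $m$. With $U$ and $\partial_tU$ evaluated at $(t,M_h)$, one has*
$$\frac d{dt}\iint(v-U)_\pm h\le\pm\iint_{\{\pm(v-U)>0\}}(E-\partial_tU)\,h+\int_0^\infty\big[(v-U)_\pm\,vh\big]_{x=0}\,dv.\tag{3.1}$$

**Proof of Lemma 3.1.** Along a particle, $\frac d{dt}M_h=-\rho_h(v-u_h)$. Therefore
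$$\frac d{dt}(v-U)=E-\partial_tU+\rho_h\,\partial_mU\,(v-u_h).$$
The chain rule is valid almost everywhere, because $\rho_h\,dx\,dt$ and its image under $(t,M_h)$ are absolutely continuous.

Multiply by $\beta(v)=\pm\mathbf 1_{\{\pm(v-U)>0\}}$, which is nondecreasing in $v$, and integrate over the particles. The last term has a nonpositive contribution, since $\partial_mU\le0$ and
$$\int\beta(v)(v-u_h)h\,dv=\int\big(\beta(v)-\beta(u_h)\big)(v-u_h)h\,dv\ge0.$$
Absorption decreases the integral, and emission gives the last term of (3.1). ∎

Define the position of the rank $m$ by $X(t,m)=|\{x\in(0,1):M(t,x)>m\}|$. Then
$$Q(t)=V(t)+\int_{\mathbb R}\big(X(t,m)-\mathbf 1_{m<0}\big)\,dm.\tag{3.2}$$
The map $M(t,\cdot)$ sends $\rho\,dx$ to Lebesgue measure on $(M(t,1),N(t))$. For $m$ in this interval, let $u(t,m)$ be the mean velocity $j/\rho$ at $X(t,m)$. Set $u=0$ elsewhere. Integrating $\partial_t\Psi(M)=\Psi'(M)j$ for arbitrary smooth $\Psi$ gives
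$$X(t,m)-X(s,m)=\int_s^tu(r,m)\,dr\qquad\text{for a.e. }m.\tag{3.3}$$
The same identity holds for $h$.

Given a starting time $s$ and a continuous function $L$, set
$$a_L(r,m)=(Q(r)-m)_+\mathbf 1_{m<L(r)},\qquad U_L(t,m)=\int_s^ta_L\,dr,\qquad Y_L(t,m)=\int_s^tU_L\,dr.$$
These functions are nonnegative and nonincreasing in $m$.

**Proposition 3.2.** *1) If $L\ge\min(N,Q)$ on $[s,t]$, then at time $t$*
$$\iint_{\{M>N(s)\}}\big(v-U_L(t,M)\big)_+f\le\varepsilon(t-s),\qquad\int_{N(s)}^\infty(X-Y_L)_+\,dm\le\varepsilon(t-s)^2.\tag{3.4}$$

*2) If $L$ is nondecreasing, $L\le\min(N,Q)$ on $[s,t]$, and $w=W(s)<\infty$, then at time $t$*
$$v\ge U_L(t,M)-w\ \text{ for all particles},\qquad X\ge\min\big(1,\,Y_L-w(t-s)\big)\ \text{ for a.e. }m.\tag{3.5}$$

**Proof of Proposition 3.2.** 1) Use (3.1) with the upper sign and
$$U=\frac1\delta\int_{m-\delta}^mU_L\,dm'+P\,(N(s)-m)_+.$$
For the ranks present in the gap, $\partial_tU\ge a_L\ge Q-m=E$. Since $U\ge0$, the boundary term is at most $\varepsilon$. The integral at time $s$ tends to zero as $P\to\infty$. Letting then $\delta\to0$ gives the first inequality. The second follows from (3.3) and Jensen's inequality, since $X(s,m)=0$ for $m>N(s)$.

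2) Use the lower sign and $U=\delta^{-1}\int_m^{m+\delta}U_L\,dm'-w$. The initial integral vanishes. So does the boundary term, because $U(r,N(r))=-w$.

If a particle has $v<U$ at time $r$, then $U>-w$, so its rank satisfies $m<L(r)$. For such a rank, $\partial_tU\le a_L=E$. Hence $\iint(v-U)_-f$ remains zero, and $\delta\to0$ gives the first inequality.

If $X(t,m)<1$, then $m\ge M(r,1)$ for all $r\le t$. For almost every such $(r,m)$, either $m<N(r)$ and $u\ge U_L-w$, or $m\ge N(r)$ and $u=U_L=0$. We conclude by (3.3). ∎

**3.2. Decay of Backward Velocities.** The bounds (3.5) are useful only if $W$ is small. For general initial data this is not evident, even for very cold emission. Charge moving backward depresses the field, and a negative field produces more backward motion. We show that this feedback has gain less than one.

**Theorem 3.3.** *Let $V\ge0$ be nondecreasing. For every $\delta>0$ there are $t_\delta$ and $\varepsilon_\delta>0$, depending only on $\delta$, $J_+$ and $\sup V$, such that every solution with $\varepsilon\le\varepsilon_\delta$ satisfies*
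$$W(t)\le\delta,\qquad E(t,0)\ge-\delta\qquad\text{for }t\ge t_\delta.$$

**Proof of Theorem 3.3.** Fix $T\ge1$ and $t_1\ge2$, and put $\kappa=\sqrt\varepsilon$ and $\eta=W(t_1)+\kappa$. In Steps 1–3 we prove that, for $t\ge t_1+T$ and $\kappa T<x<1$,
$$-E(t,x)\le\eta^2\,\frac{1-y}{1+y}+C(\kappa T+T^{-2}),\qquad y:=x-\kappa T.\tag{3.6}$$

**Step 1: A Reference Characteristic.** Call a particle *fast* if it is emitted during $[t-T,t]$ with speed greater than $\kappa$. By (1.5), the fast particles have charge at most $\kappa T$. Let $\Gamma_r$ be the characteristic of the extended field with $\Gamma_r(r)=0$ and $\Gamma_r'(r)=\kappa$. By (2.1), a particle emitted at time $r$ with speed less than $\kappa$ stays behind $\Gamma_r$.

Suppose first that $\Gamma_r(t)<x$ for all $r\in[t-T,t]$. Then each particle in $[x,1)$ at time $t$ is fast, or has been present since time $t-T$. Their total charge is at most $\kappa T+12T^{-2}$, and (3.6) follows from (2.2).

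Otherwise, let $s_0$ be the largest $r\le t$ with $\Gamma_r(t)\ge x$, and write $\Gamma=\Gamma_{s_0}$. By continuity, $\Gamma(t)=x$. Let $\mathcal A$ be the set of particles that lie in $[x,1)$ at time $t$ and were already present at time $s_0$. All other particles in $[x,1)$ at time $t$ are fast. The particles of $\mathcal A$ are ahead of $\Gamma$ at the times $s_0$ and $t$. By (2.1), they are ahead of it on all of $[s_0,t]$.

Let $s\ge s_0$ be the first time with $E(s,\Gamma(s))\ge0$. Up to this time $\Gamma'\le\kappa$. Since $x>\kappa T$, such a time exists and
$$s<t,\qquad\Gamma'(s)\le\kappa,\qquad\Gamma(s)\le\kappa T.$$
Let $h$ be the density of $\mathcal A$. Formula (2.2) at the point $\Gamma(s)_+$ gives
$$\int_0^1(1-z)\rho_h(s,z)\,dz\le V(s)+C_0\kappa T.\tag{3.7}$$

**Step 2: Motion of $\mathcal A$.** Let $e=-M_h$ be the charge of $\mathcal A$ behind a given point. On $\mathcal A$ we have $E\ge E(r,\Gamma(r))+e$. Apply (3.1) on $[s,t]$, with the lower sign and
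$$U=\Gamma'(r)-\eta+e\,(r-s).$$
At time $s$ we have $U\le-W(t_1)\le v$, and $\partial_rU\le E$ throughout. Hence $v\ge U$ on $\mathcal A$.

Let $\xi(r,e)$ be the position with a charge $e$ of $\mathcal A$ behind it, and put $\sigma=t-s$. By (3.3), and because $\xi(t,e)\ge x\ge y$,
$$\xi(s,e)-\xi(t,e)\le\min\Big(1-y,\ \big(\eta\sigma-y-\tfrac12e\sigma^2\big)_+\Big).$$

**Step 3: Estimate of the Field.** With $p=\eta\sigma$, the integral of the right-hand side over $e>0$ is
$$\frac{2\eta^2}{p^2}\int_y^1(p-z)_+\,dz\le\eta^2\,\frac{1-y}{1+y}.$$
Indeed, for $p\le1$ the left-hand side is at most $\eta^2(1-y)^2$. For $p\ge1$ it equals $\eta^2(1-y)(2p-1-y)/p^2$, which is largest at $p=1+y$.

Adding (3.7) and the charge of the fast particles, we find
$$\int_x^1(1-z)\rho(t,z)\,dz\le V(s)+\eta^2\,\frac{1-y}{1+y}+C\kappa T.$$
Since $V(s)\le V(t)$, formula (2.2) yields (3.6).

**Step 4: Contraction.** Consider a particle with $v(t)<0$ at a time $t\ge t_1+2T$. The gap has length one, so there is $r_1\in[t-T,t]$ such that $-1/T\le v(r_1)\le0$ and $v<0$ on $(r_1,t]$. The particle moves monotonically during this interval. Hence
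$$v(t)^2\le T^{-2}+2\int_0^1\sup_{r\ge t_1+T}E_-(r,x)\,dx.$$
We use $|E|\le C_0$ for $x\le\kappa T$, and (3.6) elsewhere. The decisive fact is that
$$2\int_0^1\frac{1-y}{1+y}\,dy=4\log2-2<\frac45.$$
Since $W(t_1)\le1+C_0$, we obtain
$$W(t_1+2T)^2\le\tfrac45\,W(t_1)^2+C(\sqrt\varepsilon\,T+T^{-2}).$$
Choose $T$ large, then $\varepsilon$ small, and iterate. This makes $W$ as small as desired. Finally,
$$-E(t,0)=-E(t,2\kappa T)+\int_0^{2\kappa T}\rho\,dx,$$
and (3.6) and (2.5) make the right-hand side less than $\delta$. ∎

## 4. Laminar Flows and the Child–Langmuir Law

**4.1. The Limiting Problem.** In a flow without crossings, each particle keeps its rank $m$. It is released when $N$ reaches $m$, and is then subject to the force $Q-m$; compare [8].

**Definition 4.1.** *Given $V$ and $J$ on $\mathbb R$, a laminar flow is a pair $(Q,N)$ of Lipschitz functions on $\mathbb R$ such that*
$$N\le Q,\qquad0\le N'\le J,\qquad N'=J\ \text{ a.e. on }\{N<Q\},\tag{4.1}$$
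$$V(t)=\int_{-\infty}^{Q(t)}\big(1-Y(t,m)\big)_+\,dm,\tag{4.2}$$
*where $a=(Q-m)\mathbf 1_{m<N}$, $U=\int_{-\infty}^ta\,dr$, and $Y=\int_{-\infty}^t(t-r)\,a\,dr\in[0,\infty]$. Its field is $E(t,x)=Q(t)-\sup\{m:Y(t,m)>x\}$.*

Equation (4.2) is (3.2) with $X=\min(1,Y)$. Conditions (4.1) form a Skorokhod problem [19]. By considering the last time at which $N=Q$, one finds
$$N(t)=\min\Big\{N(s)+\int_s^tJ,\ \min_{s\le r\le t}\Big(Q(r)+\int_r^tJ\Big)\Big\}.\tag{4.3}$$

**Theorem 4.2.** *Let $V\ge0$ be nondecreasing on $\mathbb R$. Let $(f^n,E^n)$ be solutions starting at times $t_n\to-\infty$ from arbitrary data, with $\varepsilon_n\to0$ and $J^n\rightharpoonup J$ weakly-$\star$. Normalize $N^n(0)=0$. Then a subsequence of $(Q^n,N^n)$ converges locally uniformly to a laminar flow, and for every $t$*
$$E^n(t)\to E(t)\ \text{ in }L^1(0,1),\qquad\iint vf^n(t)\,dx\,dv\to\int_{\{Y<1\}}U(t,m)\,dm.\tag{4.4}$$

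**Corollary 4.3.** *Let $f_I^n=0$, let $V\ge0$ be nondecreasing on $[0,\infty)$, and let $\varepsilon_n\to0$ and $J^n\rightharpoonup J$. Set $V=V(0)$ and $J=0$ for $t<0$. There is exactly one laminar flow with $N=0$ and $Q=V(0)$ for $t\le0$, and the whole sequence converges to it in the above sense.*

**Proof of Theorem 4.2.**

**Step 1: The Emitted Charge.** By Lemma 2.1, the functions $Q^n$ are locally bounded and uniformly Lipschitz. By Theorem 3.3, $W^n$ and $(N^n-Q^n)_+$ tend to zero locally uniformly. By (2.6), a subsequence of $(Q^n,N^n)$ therefore converges locally uniformly, and the limit satisfies $N\le Q$ and $0\le N'\le J$. On a compact interval where $N<Q$, inequality (2.7) applies for large $n$ and gives $N'=J$.

**Step 2: The Positions.** Fix $s<t$, and let $Y^s$ be defined as $Y$ with lower limit $s$. For large $n$ we may apply (3.4) with $L=N+\delta$, and (3.5) with $L=N-\delta$. Letting $n\to\infty$ and then $\delta\to0$ gives
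$$\int_{N(s)}^\infty(X^n-Y^s)_+\,dm\to0,\qquad\liminf X^n\ge\min(1,Y^s)\ \text{ a.e.}$$
Now $Y^s\uparrow Y$ as $s\to-\infty$, and $Y=\infty$ for $m<\inf N$. Moreover $X^n=1$ for $m<Q^n-C_0$, and $X^n=0$ for $m>Q^n+C_0$. Hence $X^n-\min(1,Y)\to0$ in $L^1(dm)$.

Passing to the limit in (3.2) gives (4.2). The $L^1$ distance between two monotone functions equals that between their generalized inverses, so $E^n(t)\to E(t)$ in $L^1$.

**Step 3: The Current.** Let $m_1=\inf\{m:Y(t,m)<1\}$. The function $Y(t,\cdot)$ is strictly decreasing where it is positive and finite, so $Y>1$ for $m<m_1$. For almost every such $m$, (3.5) gives $X^n(t,m)=1$ for large $n$. Together with Step 2, this shows that $M^n(t,1)\to m_1$.

Given $\delta>0$, choose $s$ with $N(s)<m_1+\delta$. The velocity bounds in Proposition 3.2 give $u^n(t,\cdot)\to U(t,\cdot)$ in $L^1(m_1+\delta,\infty)$. By (2.4), the remaining ranks contribute at most $C\delta+o(1)$. This proves (4.4). ∎

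**Proof of Corollary 4.3.** Extend $f^n$ by zero to $t<0$, and apply Theorem 4.2. It remains to prove uniqueness. For two laminar flows, and for $r$ and $m$ in bounded sets,
$$\int(a-\tilde a)_+\,dm\le C\big((Q-\tilde Q)_++(N-\tilde N)_+\big).\tag{4.5}$$
Here $Y=\tilde Y=\infty$ for $m<0$. Thus (3.2), (4.3) and (4.5) give, on bounded intervals,
$$|Q-\tilde Q|(t)\le C\int_0^t\sup_{[0,r]}|Q-\tilde Q|\,dr.$$
By Gronwall's lemma $Q=\tilde Q$, and then $N=\tilde N$. ∎

**4.2. Constant Voltage.** From now on $V=1$. A *steady flow* has the form $N=J_*t+\text{const}$, $Q=N+e_*$. A particle of age $\sigma$ is then at $x=e_*\sigma^2/2+J_*\sigma^3/6$, where the field is $E_*(x)=e_*+J_*\sigma$. The current $\int_{\{Y<1\}}U\,dm$ equals $J_*$. Condition (4.2) reads $\Phi(J_*,e_*)=1$, where
$$\Phi(J,e)=e+J\int_0^\infty\Big(1-\frac{e\sigma^2}2-\frac{J\sigma^3}6\Big)_+d\sigma.$$
One has $\Phi(J,0)=(J/J_{CL})^{2/3}$ and $\Phi\ge e$. For $e>0$ one has $\partial_e\Phi=e\tau^2/2>0$, where $\tau$ is the age at which $x=1$. We consider two cases.

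**(A)** $J(t)\ge J_{CL}$ for all $t$. We set $J_*=J_{CL}$ and $e_*=0$, so that $E_*=\frac43x^{1/3}$.

**(B)** $J$ is a given constant less than $J_{CL}$. We set $J_*=J$, and $e_*>0$ is the unique root of $\Phi(J,e)=1$.

In both cases these steady flows satisfy (4.1).

**Theorem 4.4.** *In cases (A) and (B), every laminar flow is a steady flow with the parameters $(J_*,e_*)$.*

This Liouville theorem yields the law (1.6).

**Theorem 4.5.** *Let $V=1$, and assume (A) or (B). For every $\delta>0$ there are $t_\delta$ and $\varepsilon_\delta>0$ such that every solution of (1.1)–(1.5) with $\varepsilon\le\varepsilon_\delta$ satisfies*
$$|I(t)-J_*|+|E(t,0)-e_*|+\|E(t)-E_*\|_{L^1}\le\delta\qquad\text{for all }t\ge t_\delta.$$
*The numbers $t_\delta$ and $\varepsilon_\delta$ depend only on $\delta$, $J_+$ and $J_*$.*

**Proof of Theorem 4.4.**

**Step 1: Finite Memory.** For $m<N(t-2)$ one has $Y(t,m)\ge2(N(t-2)-m)$. These ranks contribute at most $1/4$ to (4.2), so
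$$Q(t)\ge N(t-2)+\tfrac34\qquad\text{for all }t.$$
Consequently, if $m<N(t-4)$, then $a\ge3/4$ on $[t-2,t]$, and this interval alone contributes at least $3/2$ to $Y$. Thus $\min(1,Y)$ is unchanged if the integral defining $Y$ is restricted to $[t-4,t]$. Note also that $0\le Q-N\le1$, by (4.2).

**Step 2: Comparison.** Consider two laminar flows with the same $J$, such that $Q\le\tilde Q$ and $N\le\tilde N$ on $[s-4,s]$. By Step 1, (4.3) and (4.5), on bounded intervals of times $t\ge s$,
$$(Q-\tilde Q)_+(t)\le C\int_s^t\sup_{[s,r]}(Q-\tilde Q)_+\,dr.$$
Hence both inequalities persist for all $t\ge s$.

**Step 3: The Limit $t\to-\infty$.** Put $q=Q-J_*t-e_*$ and $\nu=N-J_*t$. Let $B^+(t)$ and $B^-(t)$ be the largest and the smallest value taken by $q$ or $\nu$ on $[t-4,t]$. By comparison with steady flows, $B^+$ is nonincreasing and $B^-$ is nondecreasing. Their difference is bounded, so both have finite limits at $-\infty$. It suffices to prove that these limits are equal.

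Translate $(q,\nu,J)$ along a sequence of times tending to $-\infty$, and extract a limit. The limit defines a laminar flow in the same case, (A) or (B), for which $B^\pm$ are constant and equal to the above limits. We work with this flow.

**Step 4: Case (A).** Since $\nu\le q$, there is $t_1$ with $q(t_1)=B^+$. The steady flow $\bar Q=\bar N=J_{CL}t+B^+$ satisfies $a\le\bar a$, $Y\le\bar Y$ and $Q(t_1)=\bar Q(t_1)$. By (4.2), $Y(t_1,m)=\bar Y(t_1,m)$ for almost every $m$ with $\bar Y(t_1,m)<1$, that is, with $m>\bar Q(t_1-\tau)$.

For these ranks, $a=\bar a$ at almost all times before $t_1$. Therefore $Q=N=\bar Q$ on $[t_1-\tau,t_1]$. Repeating the argument from $t_1-\tau$, we find $q=\nu=B^+$ on $(-\infty,t_1]$. Hence $B^-=B^+$.

**Step 5: Case (B).** In the original flow, $\nu$ is nonincreasing and bounded. It is therefore constant in the limit flow. With $e=Q-N$, equation (4.2) becomes
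$$1=e(t)+J\int_0^\infty\Big(1-\int_0^\sigma r\,e(t-r)\,dr-\frac{J\sigma^3}6\Big)_+d\sigma.$$
It follows that $\Phi(J,\sup e)\le1\le\Phi(J,\inf e)$. Hence $e\equiv e_*$, and $B^-=B^+$. ∎

**Proof of Theorem 4.5.** If the statement fails, there are solutions with $\varepsilon_n\to0$ that violate the inequality at times $t_n\to\infty$. Translate $t_n$ to $0$, and extract a weak-$\star$ limit of the emitted currents. It satisfies the same assumption, (A) or (B). Theorems 4.2 and 4.4 give a contradiction at $t=0$. ∎

## 5. Error Estimates in the Space-Charge-Limited Regime

**Theorem 5.1.** *Let $V=1$ and $J_{CL}<J_-\le J(t)\le J_+$. There are $C,\lambda>0$, depending only on $J_\pm$, such that every solution of (1.1)–(1.5) satisfies, for $t\ge2$,*
$$\sup_{0\le\sigma\le1}\Big|\int_t^{t+\sigma}(I-J_{CL})\,dr\Big|+\big\|E(t)-\tfrac43x^{1/3}\big\|_{L^1}+\iint\Big|v-\frac{E_+^2}{2J_{CL}}\Big|f\le C(\varepsilon+e^{-\lambda t}),\tag{5.1}$$
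$$|I(t)-J_{CL}|^2+|E(t,0)|^2+W(t)+\big|\{x\in(0,1):E(t,x)<0\}\big|^{2/3}\le C(\varepsilon+e^{-\lambda t}).\tag{5.2}$$

In the Child–Langmuir flow, $v=E^2/(2J_{CL})$. Thus (5.1) also says that $f$ becomes monokinetic. By (5.2), once the transient is over, the virtual cathode has width $O(\varepsilon^{3/2})$ and charge $O(\varepsilon^{1/2})$, and it returns particles with speed $O(\varepsilon)$. These are the scales of the steady layer, and they hold however the layer oscillates.

**Proof of Theorem 5.1.** Put $c=\frac12\min(J_{CL},J_--J_{CL})$ and
$$Z(t)=\sup_{r\ge t}|E(r,0)|+W(t)^{1/2}+\varepsilon^{1/2}.$$
Let $Z_0>0$ be a small constant, depending only on $J_\pm$. By Theorems 3.3 and 4.5, there are $t_0\ge2$ and $\varepsilon_0>0$ such that, if $\varepsilon\le\varepsilon_0$,
$$Z(t_0)\le Z_0,\qquad c\le Q'\le J_--c\quad\text{on }[t_0,\infty).\tag{5.3}$$
By Lemma 2.1, the left-hand sides of (5.1) and (5.2) are bounded. It is therefore enough to treat $\varepsilon\le\varepsilon_0$ and large $t$.

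**Step 1: The Size of the Layer.** Fix $t_1\ge t_0$ and write $Z=Z(t_1)$. Let $t\ge t_1+1$ and $0<\delta\le(1+J_-)Z$. For $s=t-(Z+2\delta)/c\ge t_1$, we have $N(s)\le Q(t)-2\delta$. By (5.3), $Y_Q(t,m)\le C\delta^3$ for $m\ge Q(t)-2\delta$. Apply (3.4) with $L=Q$ to the ranks in $(Q(t)-2\delta,Q(t)-\delta)$. Since $X$ is nonincreasing in $m$,
$$X(t,Q(t)-\delta)\le C\big(\delta^3+\varepsilon Z^2/\delta\big).\tag{5.4}$$
The choice $\delta=\sqrt\varepsilon$ gives
$$|\{x\in(0,1):E(t,x)<0\}|=X(t,Q(t))\le\ell:=C\sqrt\varepsilon\,Z^2.\tag{5.5}$$

Next apply (3.5) on $[t-1,t]$ with $L=Q-Z$. If $m\le Q(t)-(1+J_-)Z$, then $a_L\ge Z$ on $(t-Z,t)$, so $U_L\ge Z^2\ge W(t_1)$. The particles of such ranks have $v\ge0$. By (5.4), all particles moving backward lie in $x\le CZ^3$.

Hence a particle with $v(t)<0$ and $t\ge t_1+2$ has a time $r_1\in[t-1,t]$ such that $-CZ^3\le v(r_1)\le0$ and $v<0$ on $(r_1,t]$. As in Step 4 of the proof of Theorem 3.3, $v(t)^2\le CZ^6+2\ell Z$. Thus $w:=W(t_1+2)$ satisfies
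$$w^{1/2}\le C\hat Z,\qquad\hat Z:=Z^{3/2}+\varepsilon^{1/8}Z^{3/4}.$$

Now let $t\ge t_1+5$. By (2.5), (5.5) and $\varepsilon\le Z^2$,
$$E_-(t,0)\le C(\ell^{1/3}+w^{1/2})\le C\hat Z.$$
If $E(t,0)>0$, let $\sigma\le1$ be maximal such that $E(\cdot,0)>0$ on $(t-\sigma,t]$. Either $E(t-\sigma,0)=0$, or $\sigma=1$ and $E(t-1,0)\le Z\le c/2$. In both cases, (2.7) and (5.3) give
$$E(t,0)\le-\tfrac c2\sigma+C\big((w\sigma)^{1/3}+w^{1/2}\big)\le Cw^{1/2}.$$

For small $Z_0$, Young's inequality now gives $Z(t_1+5)\le C\hat Z\le\frac12Z(t_1)+C\sqrt\varepsilon$. Therefore
$$Z(t)^2\le C(\varepsilon+e^{-\lambda t}).\tag{5.6}$$
With (5.5), this bounds the last three terms of (5.2).

**Step 2: An Approximate Equation for $Q$.** Fix $T$ such that $c(T-1)^3\ge12$ and $J_{CL}T\ge C_0$. Let $t\ge t_0+T$. From now on $U_L$ and $Y_L$ have the starting time $s=t-T$. Put $Z=Z(t-T)$ and $\zeta(t)=Z^2$.

By (5.3), $U_{Q-Z}\ge U_Q-\zeta/c$. So (3.5) gives
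$$v\ge U_Q(t,M)-C\zeta,\qquad X\ge\min(1,Y_Q-C\zeta).\tag{5.7}$$
If $m\le N(s)$, then $m\le Q(s+1)$ and $Y_Q\ge c(T-1)^3/6\ge2$. These ranks have therefore left the gap, and (3.4) with $L=Q$ covers all particles present at time $t$. Combining the two bounds,
$$\int|X-\min(1,Y_Q)|\,dm+\iint|v-U_Q(t,M)|f\le C\zeta.\tag{5.8}$$
By (3.2), $|Q(t)-\mathcal T[Q](t)|\le C\zeta$, where
$$\mathcal T[Q](t)=1+\int_{\mathbb R}\Big(\min\Big(1,\int_0^T\sigma\,(Q(t-\sigma)-m)_+\,d\sigma\Big)-\mathbf 1_{m<0}\Big)dm.$$

**Step 3: A Renewal Inequality.** Put $q(r)=Q(r)-J_{CL}r$ and $Q_\theta(r)=J_{CL}r+\theta q(r)$ for $0\le\theta\le1$. Then $c\le Q_\theta'\le J_-$, and $\mathcal T[Q_0]=Q_0$ because $\Phi(J_{CL},0)=1$.

Let $m_\theta$ be the unique rank at which the inner integral in $\mathcal T[Q_\theta](t)$ equals $1$. Differentiation gives
$$\frac d{d\theta}\mathcal T[Q_\theta](t)=\int_0^TK_\theta(\sigma)\,q(t-\sigma)\,d\sigma,\qquad K_\theta(\sigma)=\sigma\,(Q_\theta(t-\sigma)-m_\theta)_+.$$
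By the definition of $m_\theta$, $\int_0^TK_\theta\,d\sigma=1$. This implies $Q_\theta(t)-m_\theta\ge2/T^2$. It also implies $m_\theta>Q_\theta(t-T)$, since $cT^3/6>1$. Integrating in $\theta$, we obtain
$$\Big|q(t)-\int_0^TK(t,\sigma)\,q(t-\sigma)\,d\sigma\Big|\le C\zeta(t).\tag{5.9}$$
Here $K(t,\cdot)$ is a probability density, $K\le C$, and $K\ge\sigma/T^2$ for $\sigma\le\sigma_0:=1/(J_-T^2)$.

**Step 4: Decay of the Oscillation.** Let $\omega(t)$ be the oscillation of $q$ on $[t-T,t]$. Fix $t_1\ge t_0+T$, write $\omega=\omega(t_1)$ and $\zeta=\zeta(t_1)$, and let $b\le q\le b+\omega$ on $[t_1-T,t_1]$.

Since $K\le C$, there is a fixed $\sigma_1>0$ with $\int_0^{\sigma_1}K\,d\sigma\le\frac12$. Applying (5.9) on successive intervals of length $\sigma_1$ gives
$$b-C\zeta\le q\le b+\omega+C\zeta\qquad\text{on }[t_1,t_1+T].$$

Let $\mathcal J_i=t_1+\frac{\sigma_0}4[i-1,i]$. Since (5.9) also holds for $-q$, we may assume that $q\ge b+\omega/2$ on at least half of $\mathcal J_{-1}$. The function $p=q-b+C\zeta$ is nonnegative on $[t_1-T,t_1+T]$, and for $t_1\le t\le t_1+T$
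$$p(t)\ge T^{-2}\int_0^{\sigma_0}\sigma\,p(t-\sigma)\,d\sigma-C\zeta.$$
The values on $\mathcal J_{-1}$ give $p\ge c_1\omega-C\zeta$ on $\mathcal J_1\cup\mathcal J_2$, with $c_1>0$. For $i\ge3$, such a bound on $\mathcal J_{i-2}$ gives one on $\mathcal J_i$, with new constants. A fixed number of steps covers $[t_1,t_1+T]$. Hence, for some $c_2>0$,
$$\omega(t_1+T)\le(1-c_2)\,\omega(t_1)+C\zeta(t_1).$$
By (5.6), after decreasing $\lambda$, we have $\Delta:=\omega(t)+\zeta(t)\le C(\varepsilon+e^{-\lambda t})$. This bounds the first term of (5.1).

**Step 5: Conclusion.** Put $e=Q(t)-m$. For $e\le C_0\le J_{CL}T$, replacing $Q(t-\sigma)$ by $Q(t)-J_{CL}\sigma$ gives
$$\Big|U_Q-\frac{e_+^2}{2J_{CL}}\Big|+\Big|Y_Q-\Big(\frac{3e_+}4\Big)^3\Big|\le C\omega(t).$$
The left-hand side vanishes for $e\le0$, while $X=1$ for $e>C_0$. Since $X(t,m)=|\{x\in(0,1):E(t,x)<e\}|$, the other two terms of (5.1) are bounded by (5.8).

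By (5.7), $X=1$ for $e\ge\frac43+C\Delta$, so $E(t,1)\le\frac43+C\Delta$. Since $E(t,x)\le E(t,1)$, the $L^1$ bound gives $E(t,1)\ge\frac43-C\sqrt\Delta$. Finally,
$$I=\int_0^1\frac{E_+^2}{2J_{CL}}\,\rho\,dx+O(\Delta)=\frac{E(t,1)^3-E_+(t,0)^3}{6J_{CL}}+O(\Delta)=J_{CL}+O(\sqrt\Delta),$$
because $(4/3)^3=6J_{CL}^2$. ∎

## 6. Examples

**6.1. Thermionic Cathodes and Cold Beams.** For the half-Maxwellian $f_B=J\theta^{-2}e^{-v^2/2\theta^2}$, condition (1.5) holds with $\varepsilon=\sqrt{\pi/2}\,J\theta$. For a beam with speeds in $[v_0,v_0+\eta]$, it holds with $\varepsilon=J(v_0+\eta)$. Our estimates are uniform as $\eta\to0$, which is the limit in which virtual cathode oscillations are classically observed [3].

**6.2. Optimality of the Order $\varepsilon$.** Langmuir [18] computed a correction to (1.6) of first order in the thermal speed. We verify the same effect in a simple steady example.

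Fix $J>J_{CL}$. For small $\theta>0$ and $I\in[J_{CL},J]$, set
$$A=\frac{2I}{\theta^2},\qquad v_1=\theta\sqrt{J/I},\qquad b=\frac{v_1^2-\theta^2}2,\qquad f_B=A\,\mathbf 1_{0<v<v_1}.$$
The emitted current is $J$, and $\varepsilon=2Jv_1/3$ is of order $\theta$.

We look for $E=\psi'$ on an interval $[0,\Lambda]$, with $\psi(0)=b$, $\psi(x_0)=\psi'(x_0)=0$ and $\psi(\Lambda)=1+b$. Write $z=\sqrt{2\psi}$. Take $f=A$ on the set $-z<v<\sqrt{\theta^2+z^2}$ for $x<x_0$, and on the set $z<v<\sqrt{\theta^2+z^2}$ for $x>x_0$. Take $f=0$ elsewhere. This function is constant along characteristics and carries the current $I$.

Poisson's equation determines $x_0$ and $\Lambda$ by quadrature, continuously in $I$. For $x<x_0$ we have $\psi''\ge A\theta$, so $x_0=O(\theta^{3/2})$. For $x>x_0$,
$$(\psi')^2=2I\,G(z),\qquad G(z)=\frac2{3\theta^2}\Big((\theta^2+z^2)^{3/2}-z^3-\theta^3\Big).$$
Hence
$$\Lambda=x_0+\frac1{\sqrt{2I}}\int_0^{\sqrt{2+2b}}\frac{z\,dz}{\sqrt{G(z)}},\qquad\sqrt{\theta^2+z^2}-\theta\le G\le\sqrt{\theta^2+z^2}-\tfrac23\theta.$$
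These bounds show that $\Lambda\to(J_{CL}/I)^{1/2}$ as $\theta\to0$. They also give $G\le z-\theta/2$ for $z\ge3\theta$, so that $\Lambda\ge(J_{CL}/I)^{1/2}(1+c\theta)$ for small $\theta$ and some $c>0$.

Thus $\Lambda>1$ at $I=J_{CL}$, and $\Lambda<1$ at $I=J$. At an intermediate value we have $\Lambda=1$. This is a solution of (1.1)–(1.5) with $V=1$ and $I-J_{CL}\ge c'\varepsilon$, where $c'>0$. The order $\varepsilon$ in (5.1) cannot be improved.

## 7. Concluding Remarks

We do not claim that a solution with fixed $\varepsilon>0$ converges to a steady state. Theorems 4.5 and 5.1 show that this is not needed for the Child–Langmuir law: any persistent oscillation has a vanishing effect on the current and on the field.

The order $\varepsilon$ was obtained for the charge transmitted per unit time. For the instantaneous current we obtained $\varepsilon^{1/2}$, and we do not know the best exponent under (1.5) alone.

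If the voltage is allowed to decrease, charge can fall back through newly emitted charge, and the limit may have several streams. Theorem 2.2 still provides its boundary condition, but we have not proved uniqueness in that case. Finally, the monotonicity of the field and the notion of rank are specific to planar geometry, and general electrodes are not covered.
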